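# A short proof of the quaternionic stochastic area theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin, Demni and Wang found the time-change representation, characteristic function, Gaussian limit and density of the stochastic area on the quaternionic projective and hyperbolic spaces. We give a short proof of all these results. It treats the area as the imaginary part of a quaternionic line integral. The real part of that integral satisfies a linear identity, which gives the first three results for both signs of curvature, with a total variation rate in the limit theorem. The hyperbolic density, previously derived from a wave kernel, follows from the hyperbolic Pythagorean theorem and Tonelli's theorem.

## 1. The theorem and previous work

### Setting

Let $n\ge1$. Put $\kappa=1$ for $\mathbb HP^n$ and $\kappa=-1$ for $\mathbb HH^n$. On $\mathbb H^n$ write
$$\langle v,w\rangle=\sum_i v_i\bar w_i,\qquad v\cdot w=\operatorname{Re}\langle v,w\rangle,\qquad D=1+\kappa|w|^2 .$$
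In the inhomogeneous chart $\{D>0\}$ the metric is
$$g_w(v,v)=\frac{|v|^2}{D}-\kappa\,\frac{|\langle v,w\rangle|^2}{D^2}.\tag{1}$$
Let $w_t$ be Brownian motion, with generator $\frac12\Delta_g$, started at $0$. Its *stochastic area* is the Stratonovich integral
$$\mathfrak a_t=\int_0^t\frac{\operatorname{Im}\langle \circ\, dw_s,w_s\rangle}{1+\kappa|w_s|^2}\ \in\operatorname{Im}\mathbb H=\mathbb R^3 .$$

Let $(c,\tau)=(\cos,\tan)$ if $\kappa=1$, and $(c,\tau)=(\cosh,\tanh)$ if $\kappa=-1$. The distance $r$ from $0$ satisfies $\tau(r)=|w|$ and $c(r)=D^{-1/2}$. Set
$$A_t=\int_0^t\tau(r_s)^2\,ds,\qquad 
L_\nu=\frac12\partial_r^2+\Big(\frac{2n-\frac12}{\tau(r)}-\kappa\big(\nu+\tfrac12\big)\tau(r)\Big)\partial_r .$$
Let $q^\nu_t$ be the density at time $t$ of the Jacobi diffusion with generator $L_\nu$ started at $0$.

The density formulas use the following notation.

* $G_s$ is the density of $\mathcal N(0,s\,\mathrm{Id}_3)$.
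* $s_t(\cosh\delta)$ is the transition density, at distance $\delta$, of Brownian motion on the real hyperbolic space of dimension $4n+1$. Its explicit form is in [9] and is not needed here.
* $I_\alpha$ and $K_\alpha$ are the modified Bessel functions, and $(x)_m=x(x+1)\cdots(x+m-1)$.

**Theorem.** Let $t>0$. For $\lambda\in\mathbb R^3$ put $\nu=\sqrt{1+|\lambda|^2}$ and $\mu=\nu-1$.

**(a) Time change.** The process $r$ is the $L_1$-diffusion, and
$$(r_t,\mathfrak a_t)_{t\ge0}\overset d=(r_t,\beta_{A_t})_{t\ge0},$$
where $\beta$ is a Brownian motion in $\mathbb R^3$ independent of $r$.

**(b) Limit theorem.** Let $\sigma^2=1$ if $\kappa=-1$ and $\sigma^2=2n$ if $\kappa=1$. Then $\mathfrak a_t/\sqrt t\to\mathcal N(0,\sigma^2\mathrm{Id}_3)$ in law. The total variation distance is at most
$$\frac{3}{8nt}\quad(\kappa=-1),\qquad\qquad \frac{3}{2\sqrt{2nt}}+\frac3{4t}\quad(\kappa=1).$$

**(c) Characteristic function.** For almost every $r$,
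$$\mathbb E\big[e^{i\lambda\cdot\mathfrak a_t}\mid r_t=r\big]=\frac{e^{-2n\kappa\mu t}}{c(r)^{\mu}}\,\frac{q_t^{\nu}(r)}{q_t^{1}(r)} .$$
Hence $\varphi_t(\lambda):=\mathbb E\,e^{i\lambda\cdot\mathfrak a_t}=e^{-2n\kappa\mu t}\int c(r)^{-\mu}q_t^\nu(r)\,dr$.

**(d) Density on $\mathbb HH^n$.** The density of $\mathfrak a_t$ at $v\in\mathbb R^3$ is
$$\int_0^\infty\sum_{m\ge0}b_m(u)\,(-\Delta_v)^mG_t(v)\,\rho_t(u)\,du,$$
where $b_m(u)=\frac{\sqrt\pi}{m!}\left(\frac u2\right)^{m+1/2}I_{m-1/2}(u)$ and
$$\rho_t(u)=\frac{4\pi^{2n}}{\Gamma(2n)}\,e^{-(4n+1)t/2}\int_0^\infty \sinh^{4n-1}r\,\cosh^2r\;s_t(\cosh r\cosh u)\,dr .$$

**(e) Density on $\mathbb HP^n$.** Put $N=2n$, $\ell_j=(2j+N)t$ and $d_j=(-1)^j\binom{j+N-1}{j}e^{-2j(j+N+1)t}$. Define $F_j$ and the numbers $\alpha_{jk}$ by
$$F_j(\mu)=\frac{2^N\mu(\mu+2)(\mu+2j+N+1)(\mu+j+2)_{N-1}}{\prod_{k=0}^{N+1}(\mu+2j+2k)}=2^N+\sum_{k=0}^{N+1}\frac{\alpha_{jk}}{\mu+2j+2k}.$$
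Then $\varphi_t(\lambda)=\sum_{j\ge0}d_jF_j(\mu)e^{-\ell_j\mu}$, and the density of $\mathfrak a_t$ is
$$\sum_{j\ge0}d_j\Big[2^N\psi_{\ell_j}(v)+\sum_{k=0}^{N+1}\alpha_{jk}\int_0^\infty e^{-2(j+k)u}\,\psi_{\ell_j+u}(v)\,du\Big],$$
where
$$\psi_\ell(v)=\frac{\ell e^\ell}{2\pi^2}\,\frac{K_2\big(\sqrt{\ell^2+|v|^2}\big)}{\ell^2+|v|^2}.$$
The density formulas in (d) and (e) converge absolutely and uniformly in $v$.

**(f) Horizontal lift.** Let $\Theta$ solve $d\Theta=-\kappa\,\Theta\circ d\mathfrak a$, $\Theta_0=1$, in the group $\mathbf{SU}(2)$ of unit quaternions. Then $\Theta D^{-1/2}(w,1)$ is the horizontal lift of $w$ through the Hopf fibration ($\kappa=1$) or the anti-de Sitter fibration ($\kappa=-1$). Moreover $(r_t,\Theta_t)_{t\ge0}\overset d=(r_t,\Xi_{A_t})_{t\ge0}$, where $\Xi$ is a Brownian motion on $\mathbf{SU}(2)$ independent of $r$.

### Previous work

Apart from the total variation bounds, the theorem is due to Baudoin, Demni and Wang [1]. It extends the complex case of Baudoin and Wang [2]. The statement above corrects some misprints in the 2019 arXiv text of [1]:

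* The hyperbolic denominator in (c) is $q^1_t$ rather than $q^0_t$, as $\lambda=0$ shows.
* Formula (d) needs the factor $4\pi^{2n}/\Gamma(2n)$, and the Bessel function has argument $u$ rather than $u/2$.
* The first term in the bracket in (e) needs the factor $t$ contained in $\ell_j$.

The monograph [3] develops the subject through horizontal Brownian motion and Yor's change of measure [13]. Baudoin, Kuijper and Wang [4] treat quaternionic flag manifolds. They avoid quaternionic Itô computations by working on $\mathrm{Sp}(n)$, and then use spectral expansions of Jacobi semigroups. Baudoin and Reber [5] treat the real-valued area on noncompact Hermitian symmetric spaces. They show that it is a local martingale because its one-form is co-closed, an observation we also use.

The kernel $s_t(\cosh r\cosh u)$, in various dimensions, has been obtained in related problems by analytic continuation in the fibre [6, 7] and from the Maass Laplacian [8].

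### What is new

The contribution is a simpler proof, which also gives the rates in (b).

| Step | Proof in [1] | Proof here |
|---|---|---|
| Time change | Contact forms, lifted vector fields, a sub-Laplacian and a stochastic logarithm, for each fibration | One divergence computation on the base, for both signs |
| Limit on $\mathbb HP^n$ | Characteristic function, then a limit in a spectral expansion with varying parameter | Identity (2) and $e^x\ge1+x$ |
| Real hyperbolic kernel in (d) | Intertwining, the wave kernel of [11], passage from waves to heat, a hypergeometric identity | $\cosh\delta=\cosh r\cosh u$ |
| Inversion in (d) | Bounds on Hermite polynomials, Bessel functions and heat kernels | Positivity and $\mathbb EA_t^{-3/2}<\infty$ |

For (c) we keep Yor's method, but read the Girsanov density directly from (2). For (e) we keep the Jacobi expansion and partial fractions of [1], with Rodrigues' formula replacing the hypergeometric summation. Part (f) is the usual connection-form computation (compare [4]), and no other part depends on it.

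We use only textbook stochastic calculus [12] and, for (e), the basic formulas for Jacobi polynomials, which are stated where needed.

## 2. The basic identity and the time change

Let $\alpha,\alpha'$ be real one-forms with dual vector fields $\alpha^\sharp,\alpha'^\sharp$. Along Brownian motion,
$$\int_{w[0,t]}\alpha=M^\alpha_t+\frac12\int_0^t\operatorname{div}\alpha^\sharp(w_s)\,ds,\qquad d[M^\alpha,M^{\alpha'}]=g(\alpha^\sharp,\alpha'^\sharp)\,dt,$$
where $M^\alpha$ is a continuous local martingale [10]. Indeed, for $\alpha=f\,dh$ this is Itô's formula together with $\operatorname{div}(f\nabla h)=f\Delta h+g(\nabla f,\nabla h)$. In a chart every form is a finite sum of such forms.

Apply this to the four components of
$$\theta=\frac{\langle dw,w\rangle}{D}.$$
The imaginary part of $\theta$ is the area form. Its real part is $dX$, where
$$X=\tfrac\kappa2\log D=-\kappa\log c(r)\ge0 .$$
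Note that $|w|^2=V(X)$, with $V(x)=\kappa(e^{2\kappa x}-1)$.

For $e\in\{1,\mathbf i,\mathbf j,\mathbf k\}$, the $e$-component of $\theta$ is $\theta_e(v)=v\cdot(ew)/D$. By (1), $g$ is $D^{-2}$ times the Euclidean metric on the four-dimensional space $\mathbb Hw$, and $D^{-1}$ times it on the orthogonal complement. So the volume density is $D^{-2n-2}$, and
$$\theta_e^\sharp=D\,ew,\qquad g(\theta_e^\sharp,\theta_{e'}^\sharp)=|w|^2\delta_{ee'},\qquad 
\operatorname{div}\theta_e^\sharp=D^{2n+2}\operatorname{div}_{\mathbb R^{4n}}\big(D^{-2n-1}ew\big).$$
For imaginary $e$ the divergence vanishes, because $w\mapsto ew$ is skew-symmetric and $D$ is radial. For $e=1$ it equals
$$4nD-(4n+2)\kappa|w|^2=4n-2\kappa|w|^2 .$$
Therefore
$$\boxed{\,X_t=2nt-\kappa A_t+M_t\,}\tag{2}$$
where **$M$ and the three components of $\mathfrak a$ are orthogonal continuous local martingales, each with bracket $A$.**

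So far this holds until $w$ leaves the chart, which requires $X\to\infty$. That cannot happen in finite time. If $\kappa=-1$, then $A_t\le t$, so $M$ is bounded on bounded time intervals. If $\kappa=1$, the positive local martingale $e^{2M-2A}$ has bounded paths, so $M-A$ is bounded above.

**Proof of (a).** We have $\mathbb P(w_t=0)=0$ for $t>0$. Lévy's characterization therefore gives independent Brownian motions $B$ in $\mathbb R$ and $W$ in $\mathbb R^3$ with
$$dM=|w|\,dB,\qquad d\mathfrak a=|w|\,dW .$$
Thus (2) is the case $\nu=1$ of
$$dX=\sqrt{V(X)}\,dB+\big(2n-\kappa\nu V(X)\big)\,dt,\qquad X_0=0.\tag{$3_\nu$}$$
Since $dX/dr=\tau$ and $d^2X/dr^2=1+\kappa\tau^2$, the generator of $(3_\nu)$ is $L_\nu$ written in the variable $X$.

The drift is locally Lipschitz and $\sqrt V$ is locally $\frac12$-Hölder. By the Yamada–Watanabe theorems [12, Ch. IX], the solution is unique in law and is a function of $B$. So $r$ is the $L_1$-diffusion and is independent of $W$. Given $r$, the process $\mathfrak a=\int\tau(r)\,dW$ is centred Gaussian with covariance $A_{s\wedge t}\,\mathrm{Id}_3$. This is (a). ∎

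## 3. The limit theorem

We show that $A_t$ is close to $\sigma^2t$.

Let $\kappa=-1$. By (2),
$$1-|w_t|^2=e^{-2X_t}=e^{-4nt}\,e^{-2M_t-2A_t}.$$
The last factor is a positive local martingale, so its mean is at most $1$. Integrating in time gives
$$\mathbb E|A_t-t|\le\frac1{4n}.\tag{4}$$

Let $\kappa=1$. Since $X\ge0$, identity (2) and localization give $\mathbb EA_t\le2nt$. So $M$ is a martingale with $\mathbb EM_t^2\le2nt$. Since $V(x)\ge2x$, the function
$$m(t)=\mathbb EX_t=2nt-\int_0^t\mathbb EV(X_s)\,ds$$
satisfies $m'\le2n-2m$ almost everywhere. As $m(0)=0$, it follows that $m\le n$. Hence
$$\mathbb E|A_t-2nt|=\mathbb E|M_t-X_t|\le\sqrt{2nt}+n.\tag{5}$$

By (a), $\mathfrak a_t/\sqrt t$ has the law of $\sqrt{A_t/t}\,\beta_1$. So (4) and (5) prove the convergence.

For the rate, let $0<a\le b$. Then $G_b\ge(a/b)^{3/2}G_a$, so the total variation distance between $G_a$ and $G_b$ is at most $1-(a/b)^{3/2}\le\frac32(b-a)/b$. Averaging over $A_t$ bounds the distance in (b) by
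$$\frac{3\,\mathbb E|A_t-\sigma^2t|}{2\sigma^2t}.$$
With (4) and (5), this proves (b). ∎

## 4. The characteristic function

Let $\nu\ge1$ and $\mu=\nu-1$. When $\kappa=-1$ we also allow $\nu=0$. Substituting (2) for $M$ gives
$$Z_t^\nu:=\exp\Big(-\kappa\mu M_t-\frac{\mu^2}2A_t\Big)=e^{2n\kappa\mu t}\,c(r_t)^\mu\,e^{-(\nu^2-1)A_t/2}.\tag{6}$$
This local martingale is a martingale. For $\kappa=1$ it is bounded by $e^{2n\mu t}$. For $\kappa=-1$, Novikov's criterion applies because $A_t\le t$.

By Girsanov's theorem, under $\mathbb P^\nu=Z^\nu_t\,\mathbb P$ the drift of $X$ on $[0,t]$ changes by $-\kappa\mu V(X)$. So $X$ solves $(3_\nu)$, and $r$ is the $L_\nu$-diffusion.

Now take $\nu^2-1=|\lambda|^2$. For bounded Borel $f$, part (a) and (6) give
$$\mathbb E\big[f(r_t)e^{i\lambda\cdot\mathfrak a_t}\big]=\mathbb E\big[f(r_t)e^{-|\lambda|^2A_t/2}\big]=e^{-2n\kappa\mu t}\,\mathbb E^\nu\big[f(r_t)\,c(r_t)^{-\mu}\big].$$
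This is (c). ∎

## 5. The density on $\mathbb HH^n$

Let $\kappa=-1$ and $\nu^2=1+|\lambda|^2$. We use the single measure $\mathbb P^0$ for every $\lambda$. By (6), $Z^0_t=e^{2nt+A_t/2}/\cosh r_t$. Since $t-A_t=\int_0^t\cosh^{-2}r_s\,ds$,
$$\varphi_t(\lambda)=\mathbb E\,e^{-|\lambda|^2A_t/2}
=e^{-2nt-\nu^2t/2}\;\mathbb E^0\Big[\cosh r_t\,\exp\Big(\frac{\nu^2}2\int_0^t\frac{ds}{\cosh^2r_s}\Big)\Big].\tag{7}$$

**Pythagoras.** Parametrize the hyperboloid model of the real hyperbolic space of dimension $4n+1$ by
$$(\cosh R\cosh U,\ \cosh R\sinh U,\ \eta\sinh R),\qquad R\ge0,\quad U\in\mathbb R,\quad \eta\in S^{4n-1}.$$
The distance $\delta$ from $(1,0,0)$ satisfies $\cosh\delta=\cosh R\cosh U$. The metric is
$$dR^2+\cosh^2R\,dU^2+\sinh^2R\,d\eta^2 .$$
So the volume element is $\cosh R\,\sinh^{4n-1}R\,dR\,dU\,d\eta$. On functions of $(R,U)$, half the Laplacian is $L_0+\frac12\cosh^{-2}R\;\partial_U^2$.

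Run Brownian motion on this space from $(1,0,0)$. Then $\log\cosh R$ solves $(3_0)$, and $dU=dB'/\cosh R$ for a Brownian motion $B'$ independent of the one driving $(3_0)$. As in the proof of (a), $R$ is the $L_0$-diffusion and, given $R$, the variable $U_t$ is centred Gaussian with variance $\int_0^t\cosh^{-2}R_s\,ds$.

The last expectation in (7) is therefore $\mathbb E[\cosh R_t\cosh(\nu U_t)]$. Write it as an integral against $s_t$. Using evenness in $U$ and $|S^{4n-1}|=2\pi^{2n}/\Gamma(2n)$, we obtain
$$\varphi_t(\lambda)=e^{-t|\lambda|^2/2}\int_0^\infty\cosh\big(u\sqrt{1+|\lambda|^2}\big)\,\rho_t(u)\,du.\tag{8}$$

**Inversion.** The coefficient of $z^m$ in $\cosh(u\sqrt{1+z})$ is
$$\sum_{j\ge m}\binom jm\frac{u^{2j}}{(2j)!}=\frac{\sqrt\pi}{m!}\sum_{l\ge0}\frac{(u/2)^{2l+2m}}{l!\,\Gamma(l+m+\frac12)}=b_m(u)\ge0 .$$
Hence
$$\varphi_t(\lambda)=\int_0^\infty\sum_{m\ge0}b_m(u)\,|\lambda|^{2m}e^{-t|\lambda|^2/2}\,\rho_t(u)\,du .$$
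Every term is nonnegative, and $|\lambda|^{2m}e^{-t|\lambda|^2/2}$ is the Fourier transform of $(-\Delta_v)^mG_t$. If $\varphi_t$ is integrable, Tonelli's theorem shows that the right side converges absolutely in $L^1(d\lambda)$. Termwise inversion then gives (d), with absolute and uniform convergence.

It remains to check that $\int\varphi_t\,d\lambda=(2\pi)^{3/2}\,\mathbb EA_t^{-3/2}$ is finite. If $M>-nt/2$ on $[0,t]$, then (2) gives $X\ge nt/2$ on $[t/2,t]$. In that case $A_t\ge\varepsilon_0:=\frac t2(1-e^{-nt})$. For $\varepsilon<\varepsilon_0$, the exponential martingale inequality thus gives
$$\mathbb P(A_t\le\varepsilon)\le\mathbb P\Big(\min_{[0,t]}M\le-\frac{nt}2,\ [M]_t\le\varepsilon\Big)\le e^{-n^2t^2/(8\varepsilon)} .$$
So all negative moments of $A_t$ are finite. ∎

## 6. The density on $\mathbb HP^n$

Let $\kappa=1$ and $Y=\cos^2r=e^{-2X}$. By (c),
$$\varphi_t(\lambda)=e^{-N\mu t}\,\mathbb E^\nu\big[Y_t^{-\mu/2}\big].$$
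By $(3_\nu)$, the generator of $Y$ under $\mathbb P^\nu$ is
$$2y(1-y)\partial_y^2+2\big((\nu+1)(1-y)-Ny\big)\partial_y .$$

We use these classical facts about $p_j(y)=P_j^{(N-1,\nu)}(2y-1)$ [14, §§4.1–4.3]. The polynomial $p_j$ is an eigenfunction of this operator with eigenvalue $-2j(j+N+\nu)$. The $p_j$ are orthogonal on $[0,1]$ for the weight $\omega=y^\nu(1-y)^{N-1}$. They satisfy $p_j(1)=(N)_j/j!$ and
$$p_j\,\omega=\frac{(-1)^j}{j!}\,\partial_y^j\big[y^j(1-y)^j\omega\big],\qquad 
\frac{p_j(1)}{\|p_j\|_\omega^2}=\frac{(2j+N+\nu)(j+\nu+1)_{N-1}}{\Gamma(N)}.\tag{9}$$

Itô's formula gives $\mathbb E^\nu p_j(Y_t)=e^{-2j(j+N+\nu)t}p_j(1)$. Hence the density of $Y_t$ with respect to $\omega\,dy$ is
$$\sum_{j\ge0}e^{-2j(j+N+\nu)t}\,\frac{p_j(1)}{\|p_j\|_\omega^2}\,p_j .$$
Indeed, the series converges in $L^2(\omega)$ by (9), and it gives the correct integral for every polynomial.

Since $y^{-\mu/2}\in L^2(\omega)$, we may integrate it against this series term by term. Use the first formula in (9) and integrate by parts $j$ times. The boundary terms vanish, and
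$$\int_0^1y^{-\mu/2}p_j\,\omega\,dy=\frac{(-1)^j(\mu/2)_j}{j!}\int_0^1y^{\mu/2+1}(1-y)^{j+N-1}dy
=\frac{(-1)^j\,\Gamma(j+N)\,(\mu/2)_j}{j!\,(\mu/2+2)_{j+N}} .$$
Cancelling common factors gives
$$\frac{(\mu/2)_j}{(\mu/2+2)_{j+N}}=\frac{2^N\mu(\mu+2)}{\prod_{k=0}^{N+1}(\mu+2j+2k)},$$
read by continuity when $j=\mu=0$. Therefore $\varphi_t(\lambda)=\sum_jd_jF_j(\mu)e^{-\ell_j\mu}$.

The roots of the denominator of $F_j$ are simple, and their differences do not depend on $j$. So each $\alpha_{jk}$ is a polynomial in $j$. The factor $\mu$ in the numerator gives $\alpha_{00}=0$. Thus
$$\varphi_t(\lambda)=\sum_{j\ge0}d_j\Big[2^Ne^{-\ell_j\mu}+\sum_{k=0}^{N+1}\alpha_{jk}\int_0^\infty e^{-2(j+k)u}e^{-(\ell_j+u)\mu}\,du\Big].\tag{10}$$
Because $d_j$ decays faster than any power of $j$, this is an integral of $e^{-\ell\mu}$ against an absolutely convergent sum of finite signed measures on $\{\ell\ge Nt\}$.

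Finally, let $T$ be the hitting time of $\ell$ by a real Brownian motion with unit drift, independent of $\beta$. Then $\beta_T$ has characteristic function $\mathbb Ee^{-|\lambda|^2T/2}=e^{-\ell\mu}$. Its density is
$$\int_0^\infty G_s(v)\,\frac{\ell\,e^{-(\ell-s)^2/(2s)}}{\sqrt{2\pi s^3}}\,ds=\psi_\ell(v),$$
by the integral formula $\int_0^\infty s^{-3}e^{-s/2-x^2/(2s)}ds=2K_2(x)/x^2$.

So (10) is inverted by replacing each $e^{-\ell\mu}$ with $\psi_\ell$. The convergence is uniform because $\psi_\ell\le(2\pi)^{-3}\int e^{-Nt\mu}\,d\lambda$ for $\ell\ge Nt$. This proves (e). ∎

## 7. The horizontal lift

On $\mathbb H^{n+1}$ put
$$h(z,z')=\kappa\sum_{i\le n}z_i\bar z_i'+z_{n+1}\bar z'_{n+1}.$$
The total space of the fibration is $\{h(z,z)=1\}$, with metric $\kappa\operatorname{Re}h$. The fibres are the orbits of left multiplication by unit quaternions. A tangent vector $v$ at $z$ is horizontal when it is orthogonal to $\mathbf iz,\mathbf jz,\mathbf kz$, that is, when $h(v,z)=0$.

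The section $\xi=D^{-1/2}(w,1)$ satisfies $h(\xi,\xi)=1$, so $h(d\xi,\xi)$ is imaginary. Differentiating the factor $D^{-1/2}$ contributes only a real term. Hence $h(d\xi,\xi)=\kappa\operatorname{Im}\theta$. For $z_t=\Theta_t\,\xi(w_t)$, the Stratonovich product rule gives
$$h(\circ\,dz,z)=\big(\circ\,d\Theta+\kappa\,\Theta\circ d\mathfrak a\big)\,\bar\Theta .$$
Thus $z$ is horizontal exactly when $d\Theta=-\kappa\,\Theta\circ d\mathfrak a$.

The solution of $d\Xi=-\kappa\,\Xi\circ d\beta$, $\Xi_0=1$, is a Brownian motion on $\mathbf{SU}(2)$. Stratonovich equations are preserved by continuous time changes, so $\Xi_{A_t}$ solves the same equation driven by $\beta_{A_t}$. By (a) and uniqueness for this linear equation, $(r_t,\Theta_t)_{t\ge0}\overset d=(r_t,\Xi_{A_t})_{t\ge0}$. Equivalently, $(r,\Theta)$ has generator $L_1+\frac12\tau(r)^2\Delta_{\mathbf{SU}(2)}$. This proves (f) and completes the proof of the theorem. ∎
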